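\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\title{Every algebraic number in $[0,1)$ is the codegree\\ Tur\'an density of a single $3$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The codegree Tur\'an density $\pi_{\co}(F)$ of a $k$-uniform hypergraph $F$ is the normalized minimum codegree above which every large $k$-uniform hypergraph contains $F$. In 2007, Mubayi and Zhao asked whether these numbers are dense in $[0,1)$ for each $k\ge3$. Xiao and Yang recently proved this for $k\ge5$, leaving the cases $k=3,4$ open. Gao, Pikhurko, Rong and Sun made the stronger conjecture that every rational number in $[0,1)$ occurs.

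We settle both problems in every uniformity. For every $k\ge3$ and every real algebraic number $\alpha\in[0,1)$, we construct a single $k$-uniform hypergraph $F$ with $\pi_{\co}(F)=\alpha$.
\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. The \emph{neighborhood} $N_H(X)$ of a $(k-1)$-set $X$ consists of the vertices that extend $X$ to an edge, and the \emph{minimum codegree} $\delta_{\co}(H)$ is the smallest size of a neighborhood. For a family $\mathcal F$ of $k$-graphs, let $\mathrm{ex}_{\co}(n,\mathcal F)$ be the largest minimum codegree of an $n$-vertex $k$-graph containing no member of $\mathcal F$. Mubayi and Zhao \cite{MZ} showed that the \emph{codegree Tur\'an density}
\[
\pi_{\co}(\mathcal F)=\lim_{n\to\infty}\frac{\mathrm{ex}_{\co}(n,\mathcal F)}{n}
\]
exists. We study the values taken on single hypergraphs, that is, the set
\[
\Pi^k_{\co}=\{\pi_{\co}(F): F\text{ is a $k$-graph with at least one edge}\}.
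\]

For graphs, the Erd\H{o}s--Stone theorem gives $\Pi^2_{\co}=\{0,\frac12,\frac23,\dots\}$. For $k\ge3$, even the value zero is delicate. Ding, Lamaison, Liu, Wang and Yang \cite{DLLWY} proved that layered $3$-graphs of zero uniform Tur\'an density have zero codegree Tur\'an density. Their conjecture that there are no other examples was confirmed in \cite{KPSS,YFC}. They also returned to the following question.

\begin{question}[Mubayi and Zhao \cite{MZ}; see also \cite{DLLWY}]\label{q:dense}
Is $\Pi^k_{\co}$ dense in $[0,1)$ for every $k\ge3$?
\end{question}

For finite families the answer is positive \cite{MZ}. Gao, Pikhurko, Rong and Sun \cite{GPRS} showed that finite families realize every rational number in $[0,1)$, and conjectured that one hypergraph suffices.

\begin{conjecture}[\cite{GPRS}]\label{c:rational}
For every $k\ge3$, the set $\Pi^k_{\co}$ contains every rational number in $[0,1)$.
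\end{conjecture}

Keevash and Zhao \cite{KZ} realized the numbers $1-1/r$. Piga and Sch\"ulke \cite{PS} proved that $\Pi^k_{\co}$ accumulates at zero, and Li, Liu, Sch\"ulke and Sun \cite{LLSS} proved that it accumulates at every $1-1/r$. The strongest results are due to Xiao and Yang. In \cite{XYdense} they answered Question~\ref{q:dense} for $k\ge5$ and found some intervals in the closures of $\Pi^3_{\co}$ and $\Pi^4_{\co}$. In \cite{XYfields} they showed that every real number field is generated by elements of $\Pi^k_{\co}$ arbitrarily close to $1$.

\subsection{The main result}

We answer Question~\ref{q:dense} and prove Conjecture~\ref{c:rational} in a stronger form.

\begin{theorem}\label{t:main}
For every $k\ge3$ and every real algebraic number $\alpha\in[0,1)$, there is a $k$-graph $F$ with $\pi_{\co}(F)=\alpha$.
\end{theorem}

The uniformity does not depend on $\alpha$, so all these values already occur for $3$-graphs.

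\subsection{Small densities and two transfers}

Throughout the paper, put
\[
b=3\ \text{ if }k=3,\qquad b=2\ \text{ if }k\ge4.
\]
Most of the work goes into an initial interval.

\begin{theorem}\label{t:small}
For every $k\ge3$, every algebraic number in $(0,1/b)$ belongs to $\Pi^k_{\co}$.
\end{theorem}

Two maps then give the larger values.

\begin{theorem}\label{t:transfer}
Let $k\ge3$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\alpha_0\in\Pi^3_{\co}$ and $0<\alpha_0<1/2$, then $(1+\alpha_0)/3\in\Pi^3_{\co}$.
\item If $\alpha_0\in\Pi^k_{\co}$, then $1/(2-\alpha_0)\in\Pi^k_{\co}$.
\end{enumerate}
\end{theorem}

Xiao and Yang \cite[Theorem B.4]{XYdense} used the map in (i) on the closure of $\Pi^3_{\co}$. We need exact values, and give a full proof. Part (ii) is due to Ai, Ding, Liu and Yang \cite{ADLY}; we include its short proof for completeness.

\medskip
\noindent{\bf Our approach.}
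As in \cite{DLLWY}, the forbidden hypergraph is a tensor product of many hypergraphs of large minimum codegree. This makes the upper bound easy. The difficulty is that a product may embed into a construction that receives a homomorphism from none of its factors.

Our construction has two scales. On the fine scale it uses the circular rule from \cite{GPRS}. On the coarse scale it divides the circle into $b$ arcs and restricts how edges meet them. In any embedding of the product, the arc containing a vertex essentially depends on one coordinate only. This step uses rectangle identities, as in \cite{XYdense}. We then walk through the other coordinates and take the least position that each vertex receives during a long time window. This produces a set of vertices with known positions. For rational $\alpha$, the counting argument of \cite{GPRS} now gives a contradiction. For irrational $\alpha$, we use these vertices to impose linear and quadratic constraints whose optimum is exactly $\alpha$. Bounded sets of vertices that force the labels of the others also appear in \cite{XYfields}.

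\medskip
\noindent{\bf Notations.}
The \emph{product} $H_1\times\dots\times H_r$ has vertex set $\prod_iV(H_i)$, and a $k$-set is an edge if each of its projections is an edge. Two vertices are \emph{apart} if they differ in every coordinate. A \emph{clique} is a set of pairwise apart vertices. The neighborhood of a clique of size $k-1$ is the product of the neighborhoods of its projections, so it contains a clique of size $\min_i\delta_{\co}(H_i)$. A \emph{$c$-trimming} of a product is obtained by deleting at most $c$ vertices from each factor. When one coordinate is singled out, we write vertices as $(x,y)$, where $y$ lists the other coordinates.

\section{Products and their colorings}

\subsection{From a finite family to a product}

The following lemma is a variant of the product argument in \cite{DLLWY}; see also \cite{XYdense,XYfields}.

\begin{lemma}\label{l:product}
Let $0<\beta<\alpha<1$ and $c\in\mathbb N$, and let $\cJ$ be a finite family of $k$-graphs with $\pi_{\co}(\cJ)\le\alpha$. For every sufficiently large $M$ there is a product $F=H_1\times\dots\times H_r$ with $r\ge2$ and $\pi_{\co}(F)\le\alpha$, such that each $H_i$ has $M$ vertices, satisfies $\delta_{\co}(H_i)\ge\beta M$, and contains a member of $\cJ$ after any $c$ vertices are deleted.
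\end{lemma}

\begin{proof}
Let $\mathcal H$ consist of all $k$-graphs on $[M]$ with the properties required of the factors. Fix $\eps>0$. A large $n$-vertex $k$-graph with minimum codegree at least $(\alpha+\eps)n$ contains $c+1$ disjoint copies of members of $\cJ$. Add random vertices to their union until it has size $M$. Concentration and a union bound show that the resulting subgraph has minimum codegree at least $\beta M$ with positive probability, provided $M$ is large. The required size of $M$ does not depend on $\eps$. Hence $\pi_{\co}(\mathcal H)\le\alpha$.

Let $F$ be the product of the members of $\mathcal H$, each taken twice. By projection, $F$ is contained in a blow-up of each member. Suppose that $\delta_{\co}(H)\ge(\alpha+2\eps)n$, where $n=|V(H)|$ and $1/n\ll1/N\ll\eps,1/M$. At least half of the $N$-subsets of $V(H)$ induce minimum codegree at least $(\alpha+\eps)N$, and so contain a member of $\mathcal H$. Some member therefore has $\Omega(n^M)$ copies in $H$. By Erd\H{o}s's theorem \cite{E} that complete $M$-partite $M$-graphs have Tur\'an density zero, $H$ contains a blow-up of this member large enough to contain $F$.
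\end{proof}

\subsection{Colorings that depend on one coordinate}

In a coloring with values in $\Z_2$, the \emph{weight} of a set is its number of vertices of color $1$.

\begin{defn}
A $k$-set colored by $\Z_b$ is \emph{admissible} if either $k=3$ and its colors are $i,i,i$ or $i,i,i+1$ for some $i$, or $k\ge4$ and its weight is not $2$.

A coloring of a product is \emph{cycling} if all edges are admissible and every $k$-trimming contains both a monochromatic edge and, for each $i\in\Z_b$, an edge with $k-1$ vertices of color $i$ and one of color $i+1$.
\end{defn}

\begin{lemma}\label{l:cycling}
Let $f$ be a cycling coloring of $H_1\times\dots\times H_r$, where $\delta_{\co}(H_i)>2k$ for all $i$. Then $f$ depends on only one coordinate on some $k$-trimming.
\end{lemma}

\begin{proof}
We may assume $r\ge2$. Single out a coordinate. A \emph{rectangle} is a set $\{x,x'\}\times\{y,y'\}$ with $x\ne x'$ and $y,y'$ apart. Call it \emph{balanced} if
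\[
f(x,y)+f(x',y')=f(x,y')+f(x',y).
\]
Its two diagonals have the same projections. We first show that every rectangle is balanced.

Let $k\ge4$. The diagonals of an unbalanced rectangle have weights $0,1$ or $1,2$. Every $k$-trimming contains both colors. So we can add the same $k-3\ge1$ vertices to both diagonals and obtain cliques of weights $1$ and $2$. These cliques have a common neighbor, which gives an edge of weight $2$, a contradiction.

Let $k=3$. Say that an unordered pair with colors $i,i$ or $i,i+1$ has \emph{index} $i$. The diagonals of an unbalanced rectangle have a common neighbor, say of color $c$. The two resulting edges have different color sums. Hence one diagonal has colors $c,c$, and the other has colors $c,c+1$ or $c-1,c-1$. In both cases all four sides of the rectangle have the same index, say $i$.

Take $x''\notin\{x,x'\}$ and $y''$ apart from $y$ and $y'$. One of $\{x,x'\}\times\{y,y''\}$ and $\{x,x'\}\times\{y',y''\}$ is unbalanced, say the first. Then one of $\{x,x''\}\times\{y,y''\}$ and $\{x',x''\}\times\{y,y''\}$ is unbalanced. Consecutive rectangles in this sequence share a side, so all their sides have index $i$. Thus $f(x'',y'')\in\{i,i+1\}$, and a $2$-trimming misses a color. This is again a contradiction.

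Any two choices of $y$ are apart from a common third. It follows that $f(x,y)-f(x',y)$ does not depend on $y$. This holds in every coordinate, so
\[
f(u)=g_1(u_1)+\dots+g_r(u_r)
\]
for some maps $g_i:V(H_i)\to\Z_b$.

\smallskip
\noindent{\bf Case 1: $k=3$.}
Take a monochromatic edge, with projections $e_1,\dots,e_r$. Exchange the $i$th coordinates of two of its vertices. The new edge still has color sum zero, so it is monochromatic, and its third vertex is unchanged. Hence $g_i$ is constant on $e_i$.

Replacing $e_i$ by any other edge of $H_i$ shows that all edges of $H_i$ are admissible under $g_i$. If $g_i$ is not constant, an edge through two vertices of different colors therefore has $g_i$-sum $1$. Two nonconstant maps $g_i$ would give an edge of the product with sum $2$, which is not admissible.

\smallskip
\noindent{\bf Case 2: $k\ge4$.}
Pass to a $k$-trimming on which each $g_i$ is constant or takes both values at least $k-1$ times. This trimming has edges of weights $1$ and $k-1$, and an edge of weight $0$ or $k$. So both parities occur. Hence, in some factor, say the first, the set $W$ of $g_1$-weights of edges contains both parities. In particular $g_1$ is not constant, and so $W$ meets $\{j,j+1\}$ for every $0\le j\le k-1$. It follows that $W$ contains two consecutive integers $c,c+1$.

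Suppose that another map, say $g_2$, is not constant. Put $d=\min\{\max\{c,1\},k-2\}$. Fix ordered edges in factors $3,\dots,r$. We can prescribe the $g_2$-colors of the first $k-1$ vertices of an edge in the second factor. So we can arrange that the color vector of $g_2+\dots+g_r$ has weight $d'\in\{d,d+1\}$. Choose $c'\in\{c,c+1\}$ of the same parity as $d'$. Then $|c'-d'|\in\{0,2\}$ and $1\le d'\le k-1$. An edge of $g_1$-weight $c'$ can thus be ordered so that the two vectors differ in exactly two places. This gives an edge of weight $2$, a contradiction.
\end{proof}

\section{Encoding an algebraic number}

We next describe a finite system of constraints with a prescribed optimum. Each vertex will have a list of possible labels. Condition~\ref{A4} says that leaving some labels undetermined does not improve the optimum.

\begin{lemma}\label{l:encode}
Let $\rho\in(0,1)$ be an irrational algebraic number. There are a finite set $\Lambda$ with a positive probability distribution $w$, a nonempty set $Y\subsetneq\Lambda$, a nonempty family $\cS$ of subsets of $\Lambda$, and a finite family $\cC$ of quadruples $(P_1,P_2,S_1,S_2)$ of subsets of $\Lambda$, with the following properties.
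\begin{enumerate}[label=\rm({\bfseries A\arabic*})]
\item\label{A1} $w(S)=\rho$ for every $S\in\cS$.
\item\label{A2} In each quadruple, $P_1\cap P_2=\varnothing$ and $Y\subseteq S_h\subseteq\Lambda\setminus(P_1\cup P_2)$ for $h=1,2$. Moreover, for some $\vartheta\in(0,1)$,
\[
w(S_1)+\vartheta w(P_2)=w(S_2)+(1-\vartheta)w(P_1)=\rho .
\]
\item\label{A3} The union of all the sets $P_h$ has $w$-measure at most $(1-\rho)/2$.
\item\label{A4} Give each element of a finite nonempty set $U$ a nonempty list of labels from $\Lambda$. Let $\nu$ be the proportion of lists of size at least two, and let $x(S)$ be the proportion of lists that consist of a single label from $S$. Suppose that, for each $S\in\cS$, at least a $\delta$ proportion of the lists are contained in $S$. Suppose also that each quadruple satisfies
\begin{equation}\label{e:compare}
x(P_1)\bigl(\delta-\nu-x(S_1)\bigr)+x(P_2)\bigl(\delta-\nu-x(S_2)\bigr)\le x(P_1)x(P_2).
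\end{equation}
Then $\delta\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the minimal polynomial of $\rho$, of degree $d$. Fix a rational $\lambda\in(0,\rho)$ with $5d\lambda\le(1-\rho)/2$. Let $\eps>0$ be a sufficiently small rational. All implicit constants below are independent of $\eps$. Write $\rho=r+\eps t$ with $r\in\mathbb Q$ and $t\in(0,1)$, and put
\[
\widetilde Q(z)=\frac{Q(r+\eps z)}{\eps Q'(r)}=\sum_{i=0}^da_iz^i .
\]
Since $Q'(\rho)\ne0$, the coefficients $a_i$ are rational and $O(1)$, and $\widetilde Q'\ge1/2$ on $[0,1/\lambda]$. Also $\widetilde Q(t)=0$.

\smallskip
\noindent\emph{The system.}
We divide $\Lambda$ into blocks and associate a variable with each block. Start with blocks $X_0,\dots,X_d$, with variables $x_0,\dots,x_d$ and masses $x_i^*=\lambda t^i$. For $1\le i<d$, consider the two pairs of linear forms
\begin{equation}\label{e:forms}
(s_1,s_2)=(x_{i+1},\,x_0-x_1)\quad\text{and}\quad(s_1,s_2)=(x_i-x_{i+1},\,x_1).
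\end{equation}
For each form $s$ appearing here, add a block $X_s$ of mass $x_s^*=\lambda-s(x^*)\in(0,\lambda)$. Add a block $Y$ of mass $\rho-\lambda$, and a last block carrying the remaining mass. For each pair in \eqref{e:forms}, put
\[
(X_0,\ X_i,\ Y\cup X_{s_1},\ Y\cup X_{s_2})
\]
into $\cC$. Then \ref{A2} holds with $\vartheta=t$ and $\vartheta=1-t$, respectively, and \ref{A3} holds by the choice of $\lambda$.

The mass vector $x^*$ satisfies the rational equations
\begin{equation}\label{e:linear}
x_0=\lambda,\qquad x_s=\lambda-s(x),\qquad x_Y=r+\frac{\eps x_1}{\lambda}-\lambda,\qquad\sum_{i=0}^da_ix_i=0 .
\end{equation}
Let $|x|$ be the sum of all the variables. Multiplying constant terms by $|x|$, write these equations as $\ell(x)=0$ for linear forms $\ell$. Put $u(x)=r|x|+\eps x_1/\lambda$. There is a rational $\kappa>0$, independent of $\eps$, such that all coefficients of the forms $u$ and $u\pm\kappa\ell$ lie in $(0,1)$. Let $D$ be a common denominator of these coefficients.

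Let each block consist of $D$ labels of equal mass. For each form $\sum_Bc_Bx_B$ among $u$ and the $u\pm\kappa\ell$, put into $\cS$ every set with exactly $c_BD$ labels from each block $B$. All these forms equal $\rho$ at $x^*$, which gives \ref{A1}.

\smallskip
\noindent\emph{Proof of \ref{A4}.}
Let $x_B=x(B)$, so that $|x|=1-\nu$, and put
\[
\sigma=r+\eps x_1/\lambda-\delta .
\]
A uniformly random set belonging to the form $u$ contains two given distinct labels with probability at most $(r+\eps/\lambda)^2$. Averaging over these sets gives $\delta\le u(x)+(r+\eps/\lambda)^2\nu$. For small $\eps$ it follows that $\sigma\ge\frac12(\rho-\rho^2)\nu$. Thus $\sigma\ge0$ and $\nu=O(\sigma)$.

Averaging for the other forms gives $\delta\le u(x)\pm\kappa\ell(x)+\nu$. So all equations in \eqref{e:linear} hold up to $O(\sigma)$. In particular,
\[
\delta-\nu-x(Y\cup X_s)=s(x)+O(\sigma).
\]
The two instances of \eqref{e:compare} belonging to \eqref{e:forms} now give $x_0x_{i+1}=x_1x_i+O(\sigma)$. With $\tau=x_1/\lambda\in[0,1/\lambda]$, induction yields $x_i=\lambda\tau^i+O(\sigma)$. Therefore $\widetilde Q(\tau)=O(\sigma)$, and so $\tau=t+O(\sigma)$. Finally, for small $\eps$,
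\[
\delta=r+\eps\tau-\sigma\le\rho+\bigl(O(\eps)-1\bigr)\sigma\le\rho.\qedhere
\]
\end{proof}

\section{Small densities}

In this section we prove Theorem~\ref{t:small}. Fix an algebraic number $\alpha\in(0,1/b)$. If $\alpha$ is irrational, apply Lemma~\ref{l:encode} with $\rho=b\alpha$. If $\alpha$ is rational, use a single label and let $\cS=\cC=\varnothing$.

Choose integers $p,q$, with $q$ large and $p/q\ge\alpha$ close to $\alpha$, such that $[\alpha,p/q)$ contains no fraction with denominator at most $q$. For rational $\alpha$, take $p/q=\alpha$, not in lowest terms. For irrational $\alpha$, take the least fraction above $\alpha$ whose denominator is below a large bound, and write it in lowest terms. We may assume $(p+1)/q<1/b$. Fix $0<\beta<\beta'<\alpha$ such that
\begin{equation}\label{e:farey}
[\beta,p/q)\text{ contains no fraction with denominator at most }q.
\end{equation}

\subsection{The construction}

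Let $n$ be a large multiple of $bq$. The vertices of $T=T_n$ are the points $0,\frac1n,\dots,\frac{n-1}n$ of the circle $[0,1)$. The vertex $u$ has \emph{position} $\lfloor qu\rfloor\in\Z_q$ and \emph{class} $\lfloor bu\rfloor\in\Z_b$. A position is \emph{inside} a class if all its vertices belong to that class.

Choose pairwise disjoint sets of positions, called \emph{keys}, as follows.
\begin{itemize}
\item For $i\in\Z_b$ and $S\in\cS$, the key $K(i,S)$ consists of $k-1$ positions inside class $i-1$. If $k=3$, its two positions are at cyclic distance more than $p$.
\item For $i\in\Z_b$, $\gamma\in\cC$ and $h\in\{1,2\}$, the key $K(i,\gamma,h)$ consists of $k-2$ positions. If $k\ge4$, they are inside class $i$. If $k=3$, the position is inside class $i+1$, at cyclic distance more than $p$ from every position that meets class $i$.
\end{itemize}
The number of keys does not depend on $q$, and $p/q$ is bounded away from $1/b$. So these choices are possible for large $q$. For $k=3$, use positions near the ends of the classes.

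Label the vertices so that, in each class, each label $\xi$ has proportion $w(\xi)+o(1)$, and all vertices at key positions have labels in $Y$. The \emph{type} of a vertex consists of its position, class and label. The number of types does not depend on $n$.

For each class $i$ and each $\gamma=(P_1,P_2,S_1,S_2)\in\cC$, consider the pairs in class $i$ with one label in $P_1$ and the other in $P_2$. Put each such pair independently into $R_1(i,\gamma)$ with probability $\vartheta$, and into $R_2(i,\gamma)$ otherwise. Fix an outcome in which all degrees are within $o(n)$ of their expectations.

A $k$-set $e$ is an edge of $T$ if it satisfies all of the following.
\begin{enumerate}[label=\rm({\bfseries B\arabic*})]
\item\label{B1} The set $e$ is admissible when colored by classes.
\item\label{B2} If $k-1$ vertices of $e$ have the same type, with position $a$, then the other vertex has position in $\{a+1,\dots,a+p\}$.
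\item\label{B3} If $e=X\cup\{z\}$ and the positions of the $(k-1)$-set $X$ form $K(i,S)$, then $z$ has class $i$ and label in $S$.
\item\label{B4} Suppose that $e=X\cup\{z,z'\}$, the positions of the $(k-2)$-set $X$ form $K(i,\gamma,h)$, and $z$ has class $i$ and label in $P_h$. Then $z'$ has class $i$, and either its label is in $S_h$ or $zz'\in R_h(i,\gamma)$.
\end{enumerate}
Call $z$ the \emph{tested vertex} in \ref{B4}. Since $P_h\cap Y=\varnothing$, a tested vertex is never at a key position.

\begin{lemma}\label{l:codegree}
We have $\delta_{\co}(T)\ge(\alpha-o(1))n$.
\end{lemma}

\begin{proof}
Let $E$ be a $(k-1)$-set.

\smallskip
\noindent{\bf Case 1:} all vertices of $E$ have the same type, with position $a$. Add a vertex with position in $\{a+1,\dots,a+p\}$. It lies in the same or the next class, so \ref{B1} holds, and \ref{B2} is clear. The resulting set has only two positions, at distance at most $p$. For $k\ge4$, the hypotheses of \ref{B3} and \ref{B4} require at least three positions. For $k=3$, they require two positions at distance more than $p$. Hence $|N_T(E)|\ge pn/q\ge\alpha n$.

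\smallskip
\noindent{\bf Case 2:} the positions of $E$ form $K(i,S)$. Add a vertex of class $i$ with label in $S$. The resulting set is admissible and has $k$ distinct types. Keys are disjoint and no vertex of $E$ can be tested, so no other instance of \ref{B3} or \ref{B4} applies. By \ref{A1}, there are $(\rho/b-o(1))n$ such vertices.

\smallskip
\noindent{\bf Case 3:} $E=X\cup\{z\}$ with $X$ and $z$ as in \ref{B4}. By \ref{A2}, there are $(\rho/b-o(1))n$ vertices $z'\notin E$ satisfying the conclusion of \ref{B4}. We check that each extends $E$ to an edge.

The classes are $i,i,i+1$ if $k=3$, and all equal to $i$ if $k\ge4$. So \ref{B1} holds. There are at least three types, so \ref{B2} does not apply. A key as in \ref{B3} would have to use a position of $X$, so \ref{B3} does not apply either. The label of $z'$ is not in $P_h$, so $z'$ is not tested. Any other instance of \ref{B4} must therefore test $z$, with $z'$ replacing a vertex $x\in X$. If $k\ge4$, this instance has the same key, and it holds because $x$ has class $i$ and label in $Y\subseteq S_h$. If $k=3$, there is no such instance, because a one-position key inside class $i$ tests only vertices of class $i-1$.

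\smallskip
\noindent{\bf Case 4:} none of the above. Condition \ref{B1} allows every vertex outside $E$ of at least one class. The other conditions exclude only vertices at positions of $E$, vertices at key positions, and vertices with labels in some $P_h$. By \ref{A3}, at least
\[
\left(\frac{1+b\alpha}{2b}-O(1/q)-o(1)\right)n\ge\alpha n
\]
vertices remain.
\end{proof}

\subsection{Obstructions of bounded size}

In this subsection $\alpha$ is irrational. A choice of \emph{anchors} in a $k$-graph $H$ assigns distinct vertices $v(a)$ to the key positions $a$. For a key $K$, write $v(K)=\{v(a):a\in K\}$. A \emph{solution} on a set $W$ of non-anchor vertices assigns a class and a label to each vertex of $W$, subject to the following conditions for all $z,z'\in W$.
\begin{enumerate}[label=\rm({\bfseries C\arabic*})]
\item\label{C1} If $v(K(i,S))\cup\{z\}$ is an edge, then $z$ has class $i$ and label in $S$.
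\item\label{C2} If $v(K(i,\gamma,h))\cup\{z,z'\}$ is an edge and $z$ has class $i$ and label in $P_h$, then $z'$ has class $i$ and label in $S_h\cup P_{3-h}$.
\item\label{C3} If $z,z'$ have class $i$ and labels in $P_1,P_2$, respectively, then $v(K(i,\gamma,h))\cup\{z,z'\}$ is an edge for at most one $h\in\{1,2\}$.
\end{enumerate}

\begin{lemma}\label{l:obstruction}
Let $\eps>0$ and let $H$ be a sufficiently large $k$-graph with $\delta_{\co}(H)\ge(\alpha+\eps)|V(H)|$. For every choice of anchors, some set of at most three non-anchor vertices has no solution.
\end{lemma}

\begin{proof}
Suppose otherwise. Put a non-anchor vertex $z$ into $U_i$ if there is a set $W\ni z$ of at most two non-anchor vertices such that every solution on $W$ gives $z$ class $i$. The sets $U_i$ are disjoint, because every set of at most three non-anchor vertices has a solution. They are nonempty by \ref{C1}. Choose $U=U_i$ with $|U|\le|V(H)|/b$. If there are $A$ anchors, then
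\[
\delta:=\frac{\delta_{\co}(H)-A}{|U|}>b\alpha=\rho .
\]

The list of $z\in U$ is the intersection of those $S\in\cS$ for which $v(K(i,S))\cup\{z\}$ is an edge, or $\Lambda$ if there is no such $S$. It is nonempty because $\{z\}$ has a solution. Every non-anchor neighbor of $v(K(i,S))$ lies in $U$, so at least $\delta|U|$ lists are contained in $S$.

Fix $\gamma\in\cC$, and let $Z_h\subseteq U$ consist of the vertices whose list is a single label from $P_h$. By \ref{C1}, every solution on a set containing $z\in Z_h$ gives $z$ class $i$ and this label. By \ref{C2}, every non-anchor neighbor $z'$ of $v(K(i,\gamma,h))\cup\{z\}$ lies in $U$. If the list of $z'$ is a single label, that label is in $S_h\cup P_{3-h}$. In the notation of \ref{A4}, at least $(\delta-\nu-x(S_h))|U|$ of these neighbors therefore lie in $Z_{3-h}$.

By \ref{C3}, no pair in $Z_1\times Z_2$ is counted for both values of $h$. Summing gives \eqref{e:compare}. Now \ref{A4} gives $\delta\le\rho$, a contradiction.
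\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{t:small}]
With all the preceding constants fixed, choose successively large integers $L$, $m$ and $m'$. Let $\cJ$ consist of the $k$-graphs $J$ on at most $m'$ vertices that have an $m$-set $C$ with $\delta_{\co}(J[C])\ge\beta'm$ and with the following property.
\begin{itemize}
\item If $\alpha$ is rational: for any $(k-1)$-subsets $X_1,\dots,X_N$ of $C$ with $1\le N\le q$, some vertex lies in more than $\alpha N$ of the sets $N_J(X_i)$.
\item If $\alpha$ is irrational: for every choice of anchors in $C$, some set of at most three non-anchor vertices of $J$ has no solution.
\end{itemize}
In a large $k$-graph of normalized minimum codegree at least $\alpha+\eps$, we find $C$ by sampling. Averaging, or Lemma~\ref{l:obstruction}, supplies the additional vertices. Their number is bounded independently of $\eps$. Hence $\pi_{\co}(\cJ)\le\alpha$.

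Let $F$ be given by Lemma~\ref{l:product}, with $c=k$ and $M$ large in terms of $m'$. Then $\pi_{\co}(F)\le\alpha$. By Lemma~\ref{l:codegree}, it remains to show that $T$ is $F$-free. Suppose that $F$ is embedded in $T$, and give its vertices their types in $T$.

\begin{claim}
The coloring of $F$ by classes is cycling.
\end{claim}

\begin{poc}
All edges are admissible by \ref{B1}. In any $k$-trimming, the neighborhood of a $(k-1)$-clique contains a clique of size at least $\beta M-k$. So it contains a $(k-1)$-clique whose vertices have the same type. We obtain an infinite sequence of such cliques, each in the neighborhood of the previous one. By \ref{B2}, the position advances by between $1$ and $p$ at each step. The sequence thus passes from every class to the next. Since $p/q<1/b$, some step also stays within a class.
\end{poc}

By Lemma~\ref{l:cycling}, some $k$-trimming has the form $H\times G$, where $H$ is one trimmed factor, $G$ is the product of the others, and the class of $(x,y)$ is a function $g(x)$. Fix $J\in\cJ$ inside $H$, with its set $C$.

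Each $y\in V(G)$ defines a function on $V(J)$, sending $x$ to the type of $(x,y)$. The number of these functions is bounded independently of $M$. We can therefore choose $(k-1)$-cliques $Z_{-L},\dots,Z_L$ in $G$ such that $Z_{t+1}\subseteq N_G(Z_t)$, and all vertices of $Z_t$ define the same function $\tau_t$. Let $\theta_t(x)\in\{0,\dots,q-1\}$ be the position in $\tau_t(x)$, regarded as an integer.

Call two vertices of $C$ \emph{twins} if every $\tau_t$ agrees on them. For each $x\in C$ whose twin class has at least $k-1$ vertices, fix a $(k-1)$-set $X(x)$ in that class. For $z\in N_J(X(x))$ and $-L\le t<L$, matching $X(x)$ with $Z_t$ and applying \ref{B2} gives
\begin{equation}\label{e:step}
1\le\theta_{t+1}(z)+q\,\omega(x,z)-\theta_t(x)\le p .
\end{equation}
Here $\omega(x,z)=1$ if $g(x)=b-1$ and $g(z)=0$, and $\omega(x,z)=0$ otherwise. Indeed, a step of at most $p$ positions passes the origin exactly when it goes from the last class to the first. The point is that $\omega(x,z)$ does not depend on $t$.

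Let $\mu_s(x)=\min_{|t|\le s}\theta_t(x)$. For fixed $x$, this sequence is nonincreasing and drops at most $q-1$ times. Hence there is an $s$ with $q\le s<L$ such that $\mu_{s-1}=\mu_{s+1}$ on all but $2qm/(L-q)$ vertices of $C$. Put
\[
\mu(x)=\mu_s(x),\qquad \mu^+(x)=\min_{|t|\le s}\theta_{t+1}(x).
\]
Both functions lie between $\mu_{s+1}$ and $\mu_{s-1}$. Taking minima in \eqref{e:step} gives
\begin{equation}\label{e:min}
1\le\mu^+(z)+q\,\omega(x,z)-\mu(x)\le p\qquad\text{for }z\in N_J(X(x)).
\end{equation}

Let $C'$ consist of the $x\in C$ for which $X(x)$ is defined and $\mu(x)=\mu^+(x)$. The number of twin classes is bounded independently of $m$, so $|C\setminus C'|\le(\beta'-\beta)m$. For $x,z\in C'$, draw an arc from $x$ to $z$ if $z\in N_J(X(x))$. Its \emph{length} is the middle expression in \eqref{e:min}. Every vertex has outdegree at least $\beta m$.

\begin{claim}\label{cl:coset}
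The set $\mu(C')$ contains a coset $O$ of the subgroup of $\Z_q$ generated by $p$, such that every $x\in C'$ with $\mu(x)\in O$ sends an arc of length $p$.
\end{claim}

\begin{poc}
For $a\in\mu(C')$, let $d(a)$ be the minimum, over $x\in C'$ with $\mu(x)=a$, of the greatest length of an arc leaving $x$. Then $a+d(a)\in\mu(C')$, and at least $\beta m$ vertices of $C'$ have $\mu$-value in $\{a+1,\dots,a+d(a)\}$, modulo $q$.

The map $a\mapsto a+d(a)$ has a cycle $O$, of some length $\ell\le q$. Suppose that it winds $j$ times around $\Z_q$. The corresponding intervals cover each residue exactly $j$ times, so $\ell\beta m\le jm$. Also $jq=\sum_{a\in O}d(a)\le\ell p$. By \eqref{e:farey}, we have $j/\ell=p/q$. Thus $d(a)=p$ for all $a\in O$.
\end{poc}

\noindent{\bf Case 1: $\alpha$ is rational.}
For each $a\in O$, choose $x_a\in C'$ with $\mu(x_a)=a$. Some $z\in V(J)$ lies in more than $\alpha|O|$ of the sets $N_J(X(x_a))$. By \eqref{e:min}, the corresponding values of $a$ lie among the $p$ residues preceding $\mu^+(z)$. But $p$ consecutive residues contain exactly $p|O|/q=\alpha|O|$ elements of $O$, a contradiction.

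\smallskip
\noindent{\bf Case 2: $\alpha$ is irrational.}
Now $\gcd(p,q)=1$, so $O=\Z_q$. Start from $x_0\in C'$ with $\mu(x_0)=q-1$, and follow arcs of length $p$ to obtain $x_0,\dots,x_{q-1}$. We claim that
\[
\theta_t(x_i)=\mu(x_i)\qquad\text{for }-s+i\le t\le s.
\]
For $i=0$, this holds because $q-1$ is the largest position. In the induction step, \eqref{e:step} gives $\theta_t(x_i)\le\mu(x_i)$, and the definition of $\mu$ gives the reverse inequality.

Since $s\ge q$, every position $a$ thus has a vertex $v(a)\in C$ with $\theta_0(v(a))=\theta_1(v(a))=a$. Use these vertices as anchors for the key positions. Give each non-anchor vertex $z$ of $J$ the class and label in $\tau_0(z)$.

Write $Z_0=\{y_1,\dots,y_{k-1}\}$ and choose $y_k\in Z_1$. An edge of $J$ appearing in \ref{C1}--\ref{C3} lifts to an edge of $H\times G$: pair $z$ with $y_1$, pair $z'$ with $y_2$ if $z'$ is present, and pair the anchors with the remaining $y_i$. The anchors have their prescribed positions in $T$. So \ref{B3} gives \ref{C1}, and \ref{B4} gives \ref{C2}. Condition \ref{C3} holds because the pair $(z,y_1),(z',y_2)$ cannot belong to both $R_1(i,\gamma)$ and $R_2(i,\gamma)$. We have found a solution on all non-anchor vertices of $J$, contradicting $J\in\cJ$.
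\end{proof}

\section{Larger densities}

\subsection{Colorings with edge sums zero or one}

A \emph{$01$-coloring} of a $3$-graph is a map from its vertices to $\Z_3$ under which every edge has sum $0$ or $1$. Such a coloring takes at most two values on each neighborhood. We need an analogue of Lemma~\ref{l:cycling} for these colorings.

A set $W$ of at least two vertices is \emph{closed} if $N(xx')\subseteq W$ for all distinct $x,x'\in W$. Call a $3$-graph $H$ on $V$ \emph{irreducible} if $\delta_{\co}(H)\ge|V|/3+2$ and $V$ is its only closed set. Let $\Gamma(H)$ be the graph joining two vertices when they lie in a common neighborhood. The \emph{sides} of $x\in V$ are the components of the graph on $V\setminus\{x\}$ joining two vertices when they lie in a common neighborhood of the form $N(xz)$.

\begin{lemma}\label{l:irreducible}
Let $H$ be an irreducible $3$-graph on $V$.
\begin{enumerate}[label=\rm(\roman*)]
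\item Every vertex has at most two sides.
\item The graph $\Gamma(H)$ is connected.
\item Let $S_1,S_2,S_3\subseteq V$. Suppose that some ordered edge $(x_1,x_2,x_3)$ satisfies all three conditions $x_j\in S_j$, and that no ordered edge satisfies exactly two. Then $S_1=S_2=S_3=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every side contains a neighborhood, which proves (i).

If $\Gamma(H)$ is disconnected, it has two components $A,B$, and the sides of each $x$ are $A\setminus\{x\}$ and $B\setminus\{x\}$. If $v,v'\in N(xz)$, then $N(xv)$ and $N(xv')$ both contain $z$. So the component containing $N(xv)$ depends only on the side of $v$. By symmetry of the edges, the resulting map on $\{A,B\}$ is an involution. Hence $|e\cap A|$ has the same parity for all edges $e$ through $x$. Any two vertices lie in a common edge, so all edges have the same parity. Then $A$ or $B$ is closed, a contradiction. This proves (ii).

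In (iii), each $S_j$ contains a neighborhood. By symmetry, we may therefore assume that $U=S_1\cap S_2$ has at least two vertices. Put $W=S_3$. Pairs in $U$ have their neighborhoods in $W$, and $N(uw)\subseteq U$ for distinct $u\in U$ and $w\in W$. In particular $|U|,|W|>|V|/3$.

If $v\in U\cap W$, then $N(uv)\subseteq U\cap W$ for $u\in U\setminus\{v\}$. So $U\cap W$ is closed and equals $V$, as required. Suppose instead that $U\cap W=\varnothing$. For $u\in U$ and $z\notin U\cup W$, the set $N(uz)$ would avoid $U\cup W$, which is impossible by its size. Thus $V=U\cup W$. Then $W$ is a proper closed set, a contradiction.
\end{proof}

\begin{lemma}\label{l:01}
Suppose that each of $H_1,\dots,H_r$ is irreducible after the deletion of any set of at most two vertices. Then every $01$-coloring $f$ of their product depends on at most one coordinate on some $4$-trimming.
\end{lemma}

\begin{proof}
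We may assume $r\ge2$. The sum of two $2$-subsets of $\Z_3$ is all of $\Z_3$. Therefore
\begin{equation}\label{e:moves}
\text{if $uvw$, $u'vw$, $uv'w$, $u'v'w$ are edges, then $f(u)=f(u')$ or $f(v)=f(v')$.}
\end{equation}
A \emph{line} is obtained by fixing all coordinates but one. Call it \emph{full} if it has all three colors. A point of a full line is \emph{exceptional} if its color occurs only once on the line. There are at most two exceptional points. We use the following consequence of Lemma~\ref{l:irreducible}(i). If $a$ is not exceptional, then the coloring of the line is nonconstant on a side of $a$, and hence on some neighborhood $N(aa')$.

\smallskip
\noindent{\bf Step 1: full lines.}
Suppose that the line $V(H_1)\times\{y\}$ is full. Let $a$ be nonexceptional, and choose $x,x'\in N(aa')$ with $f(x,y)\ne f(x',y)$. Let $z,z'$ be apart from $y$ and differ only in coordinate $j$, where $z_j,z_j'$ lie in a common neighborhood $N(y_jc)$. There is a $z''$ such that $yzz''$ and $yz'z''$ are edges. By \eqref{e:moves}, we have $f(a,z)=f(a,z')$.

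Delete the exceptional points from $H_1$, and delete $y_j$ from each other $H_j$. On this trimming, $f$ depends on each coordinate $j\ne1$ only through the side of $y_j$ that contains it. So we may write its values as $\bar f(a,\eta)$ with $\eta\in\{0,1\}^I$, where $I$ is the set of $j$ for which $y_j$ has two sides. For $j\in I$, neither side is closed in $H_j-y_j$. Thus $H_j-y_j$ has edges with side patterns $001$ and $011$. For any $\eta,\zeta\in\{0,1\}^I$, the product of the factors other than the first consequently has an edge with patterns $\eta,\zeta,\mathbf 1-\zeta$.

Suppose that this trimming also has a full line. It must run in the first coordinate, say at pattern $\zeta$. Let $a$ be nonexceptional on it, and choose $x,x'\in N(aa')$ with $\bar f(x,\zeta)\ne\bar f(x',\zeta)$. For every $\eta$, both
\[
\bar f(a,\eta)+\bar f(x,\zeta)+\bar f(a',\mathbf 1-\zeta)
\quad\text{and}\quad
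\bar f(a,\eta)+\bar f(x',\zeta)+\bar f(a',\mathbf 1-\zeta)
\]
lie in $\{0,1\}$. This determines $\bar f(a,\eta)$ independently of $\eta$. Deleting at most two more vertices from $H_1$ finishes the proof.

It remains to treat a $2$-trimming with no full line. We work in it from now on.

\smallskip
\noindent{\bf Step 2: an integer lift.}
Let $\Gamma$ be the Cartesian product of the connected graphs $\Gamma(H_i)$. Represent the change of $f$ along each oriented edge of $\Gamma$ by $-1$, $0$ or $1$. These increments sum to zero on any closed walk with at most two colors. This applies to closed walks within a line. It also applies to squares formed by moves in two coordinates, since each such square lies in a neighborhood of the product. These walks generate all cycles of $\Gamma$. So the increments come from an integer-valued function $\varphi$ with $\varphi\equiv f\pmod3$. On every line and every neighborhood, the values of $\varphi$ lie in a set of two consecutive integers.

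We claim that $\lfloor\frac13\sum_{u\in e}\varphi(u)\rfloor$ is the same for all edges $e$. It suffices to vary the ordered edge $(x_1,x_2,x_3)$ in one factor, keeping the other coordinates fixed. The sum then equals
\[
c+|\{j:x_j\in S_j\}|
\]
for an integer $c$ and subsets $S_1,S_2,S_3$ of that factor. It is never $2$ modulo $3$. If $c\equiv2$, the count is $1$ or $2$, and the claim holds. If $c\equiv0$, the count is never $2$. By Lemma~\ref{l:irreducible}(iii), it is then always $3$ or always at most $1$, and the claim holds again. If $c\equiv1$, apply the same argument to the complements of the $S_j$.

After subtracting a constant from $\varphi$, every edge thus has integer sum $0$ or $1$.

\smallskip
\noindent{\bf Step 3: the lift is constant on a trimming.}
Let $A$ and $B$ be the least and greatest values that $\varphi$ takes on both vertices of an apart pair. Every neighborhood of an apart pair contains a clique of size three, and hence an apart pair with equal values. It follows that $2B+A\le1$ and $2A+B\ge0$. As $A\le B$ are integers, $A=B=0$.

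Every such neighborhood therefore contains a zero of $\varphi$. So $\varphi(u)+\varphi(v)\in\{0,1\}$ whenever $u,v$ are apart. Every vertex is apart from a zero, so $\varphi$ takes only the values $0$ and $1$, and no two vertices of value $1$ are apart. If a vertex of value $1$ exists, delete its coordinates from the factors. On what remains, $f$ is constant.
\end{proof}

\subsection{The two transfers}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Let $F_0$ satisfy $\pi_{\co}(F_0)=\alpha_0$.

\smallskip
(i) Put $\alpha=(1+\alpha_0)/3<1/2$, and fix $\beta$ with $\max\{1/3,\alpha_0\}<\beta<\alpha$. Call a $01$-coloring \emph{good} if it has no monochromatic copy of $F_0$. Choose $m$ large, and then $m'$ much larger. Let $\cJ$ consist of the $3$-graphs on at most $m'$ vertices that have no good coloring. Each of them contains $F_0$, since a constant coloring is not good.

\begin{claim}
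We have $\pi_{\co}(\cJ)\le\alpha$.
\end{claim}

\begin{poc}
Suppose that $H$ is a large $\cJ$-free $3$-graph on $n$ vertices with $\delta_{\co}(H)\ge(\alpha+\eps)n$. By sampling, there is an $m$-set $C$ with $\delta_{\co}(H[C])\ge\beta m$ for which the set
\[
U=\{z: |N(zx)\cap C|>m/3\text{ for all }x\in C\setminus\{z\}\}
\]
misses at most $(\alpha-\beta)n$ vertices. Note that $C\subseteq U$.

Some coloring $g_0$ of $C$ extends to a good coloring of $C\cup W$ for every set $W$ with $|W|\le5|V(F_0)|$. Otherwise, $C$ together with one failing set $W$ for each of its $3^m$ colorings would induce a member of $\cJ$.

Each color occurs at least twice under $g_0$. Otherwise, some color $i$ occurs at least twice and color $i+1$ at most once. A pair of color $i$ has neighbors only of colors $i$ and $i+1$. So color $i$ induces minimum codegree at least $\beta m-1$ in $C$, and contains $F_0$.

We use the following observation. Let $D\supseteq C$ be colored by an extension of $g_0$, and suppose that the link graph of $z$ on $D\setminus\{z\}$ has minimum degree greater than $|D|/3$. Then two edges of this link have different color sums. Indeed, if all had sum $\sigma$, each color $\sigma-i$ would contain the link neighborhood of a vertex of color $i$, and all three colors would occur more than $|D|/3$ times. Two such edges allow at most one color for $z$.

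Applying this with $D=C$, each $z\in U$ has the same color $g(z)$ in all good extensions of $g_0$ that contain it. Applying it with $D=U$, the color $g(z)$ of each remaining vertex is determined by at most four vertices of $U$. Any set of at most $|V(F_0)|$ vertices, together with these determining vertices, admits a good extension of $g_0$. Hence $g$ is a good coloring of $H$.

Let $V_0,V_1,V_2$ be its color classes. By averaging, $\alpha_0|V_i|+|V_{i+1}|\le\alpha n$ for some $i$. Then $\delta_{\co}(H[V_i])\ge\alpha_0|V_i|+\eps n$. So $H[V_i]$ contains $F_0$, a contradiction.
\end{poc}

Let $F$ be given by Lemma~\ref{l:product} with $c=4$ and $M$ large. Then $\pi_{\co}(F)\le\alpha$. For the lower bound, take three equal classes indexed by $\Z_3$. Place an extremal $F_0$-free $3$-graph in each. Add all triples whose classes sum to $1$, and all triples meeting three classes. The resulting $3$-graph has a good coloring and normalized minimum codegree $\alpha-o(1)$. So it suffices to show that $F$ has no good coloring.

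We first modify the factors. Suppose that deleting at most two vertices from $H_i$ leaves a $3$-graph $H'$ with a proper closed set $W$. For $x\in W$ and $z\in V(H')\setminus W$, the set $N_{H'}(xz)$ avoids $W$. Thus
\[
|W|\le(1-\beta)M+2,\qquad\delta_{\co}(H'[W])\ge\beta M-2 .
\]
Replace $H_i$ by $H'[W]$. Since $\beta>1/3$, its normalized minimum codegree exceeds $1/2$ by a fixed margin, even after four further deletions. After such deletions it has no proper closed set, since such a set and its complement would both contain neighborhoods. It also still contains a member of $\cJ$, as $\pi_{\co}(\cJ)<1/2$.

The modified product lies in $F$ and satisfies the hypothesis of Lemma~\ref{l:01}. On some $4$-trimming, a $01$-coloring of $F$ is therefore given by a $01$-coloring of one factor. This factor contains a member of $\cJ$, and hence a monochromatic copy of $F_0$. Each other factor also contains $F_0$. Aligning these copies gives a monochromatic copy of $F_0$ in $F$, as required.

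\smallskip
(ii) Put $\alpha=1/(2-\alpha_0)$, so that $\alpha\ge\alpha_0$. Start with $k-1$ disjoint copies of $F_0$. For each set $X$ with one vertex from each copy, add a new copy $F_X$ of $F_0$ and all edges $X\cup\{v\}$ with $v\in V(F_X)$. Call the result $F$.

Suppose that $H$ is large and has normalized minimum codegree at least $\alpha+\eps$. Every neighborhood induces normalized minimum codegree at least $2-1/(\alpha+\eps)>\alpha_0$. So we can embed $F$ greedily, and $\pi_{\co}(F)\le\alpha$.

For the lower bound, place an extremal $F_0$-free $k$-graph on a set $A$ of $\lfloor\alpha n\rfloor$ vertices. Let $B$ be the set of remaining vertices, and add all $k$-sets meeting both $A$ and $B$. Since $\alpha_0\alpha+1-\alpha=\alpha$, the minimum codegree is $(\alpha-o(1))n$. In a copy of $F$, each initial copy of $F_0$ would meet $B$, so some $X$ would lie in $B$. Then $F_X$ would lie in $A$, which is impossible.
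\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A single edge has density $0$. For $k\ge4$, Theorem~\ref{t:small} then gives all algebraic numbers in $[0,1/2)$.

For $k=3$, it gives those in $[0,1/3)$. The value $1/3$ is the codegree Tur\'an density of the $3$-graph with edges $123,124,125,345$, by \cite{FMPV}. The map $\alpha\mapsto3\alpha-1$ triples the distance from $1/2$, so its iterates take any number in $(1/3,1/2)$ into $(0,1/3]$. Theorem~\ref{t:transfer}(i) therefore gives all algebraic numbers in $[0,1/2)$ in this case too.

Finally, the map $\alpha\mapsto2-1/\alpha$ decreases $1/(1-\alpha)$ by one. Its iterates take any number in $[1/2,1)$ into $[0,1/2)$, and Theorem~\ref{t:transfer}(ii) completes the proof.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{t:main} determines the closure of $\Pi^k_{\co}$ and its algebraic elements, but not the set itself. On algebraic numbers, it shows that a finite family gives no value beyond those of single hypergraphs of the same uniformity.

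\begin{question}
For every finite family $\mathcal F$ of $3$-graphs, is there a $3$-graph $F$ with $\pi_{\co}(F)=\pi_{\co}(\mathcal F)$?
\end{question}

In \cite{DLLWY}, the denseness question is also posed for $s$-degree Tur\'an densities with $2\le s\le k-1$. Xiao and Yang \cite{XYdense} settled it for $s\ge4$, and for $s\in\{2,3\}$ when $k$ is large. Our theorem adds $(k,s)=(3,2)$ and $(4,3)$. The cases that remain have $s\in\{2,3\}$ and bounded $k\ge s+2$. Our proof does not cover them, because Lemma~\ref{l:cycling} requires every $(k-1)$-set to lie in an edge.

\end{document}
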